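# Dissipatively dressed quasiparticles beyond the Zeno limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectrum of the nonequilibrium steady state (NESS) of the XXZ chain with a sink and a source is known in the Zeno limit, where it is built from dressed quasiparticle energies. We prove that dressing also occurs at finite dissipation, on an explicit hypersurface of boundary rates and fields. At zero field this is the curve $\Gamma_l\Gamma_r=16(\Delta^2-1)$. There the NESS carries a current, commutes with the transfer matrix of an inhomogeneous open chain, and has all its $2^N$ eigenvalues given by the Bethe ansatz. The same holds for the XXZ brickwork circuit at finite time step. The condition is sharp: off the hypersurface, for $\Delta\ne0$ and $N\ge12$, no regular two-magnon Bethe state is an eigenvector of the NESS.

## I. Introduction

An eigenstate of an integrable spin chain is labelled by rapidities $u_j$, and its energy is a sum of one-particle energies $\epsilon(u_j)$. Popkov, Zhang, Presilla and Prosen [1,2] found that a NESS can be additive in the same way. When infinitely strong dissipation pins the end spins (the Zeno limit), the eigenvectors of the NESS are Bethe states and its eigenvalues are

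$$\nu=Z^{-1}\exp\Big[-\sum_j\tilde\epsilon(u_j)\Big],\tag{1}$$

with a *dissipatively dressed* dispersion $\tilde\epsilon$. For the XXZ chain with a sink and a source they proved $\tilde\epsilon=\log|1-\Delta\epsilon|$. Their derivation uses the Zeno limit twice. It makes the NESS commute with a dissipation-projected Hamiltonian, and it reduces the eigenvalue problem to a classical Markov process.

At finite dissipation both tools are lost. The NESS is known in matrix product form, for the chain [3–6] and for circuits [7–9], but this form does not give its spectrum. Poissonian level statistics were reported numerically [10], and the possibility of a Bethe ansatz was discussed in [11]. Ref. [1] anticipates dressing in reset-driven circuits. We know of no Bethe ansatz solution for an interacting NESS of this type outside the Zeno limit.

We determine when such a solution exists for sink and source driving with arbitrary rates and longitudinal boundary fields. Under one algebraic condition, (A) the NESS commutes with a Sklyanin transfer matrix and (B) its entire spectrum has the form (1). When the condition fails, the Bethe form of the eigenvectors is already lost for two magnons.

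Section II defines the models and Sec. III states the results. Sections IV and V contain the proofs. We write $\operatorname{sh}=\sinh$ and $\operatorname{ch}=\cosh$, and $M$ is the number of down spins.

## II. Boundary driven XXZ chain and XXZ circuit

*Chain.* Let $H_{n,n+1}=\sigma_n^x\sigma_{n+1}^x+\sigma_n^y\sigma_{n+1}^y+\Delta\sigma_n^z\sigma_{n+1}^z$ and $\mathcal D_L[\rho]=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The Lindblad equation is

$$\partial_t\rho=-i\Big[\sum_{n=1}^{N-1}H_{n,n+1}+h_l\sigma_1^z+h_r\sigma_N^z,\ \rho\Big]+\Gamma_l\mathcal D_{\sigma_1^-}[\rho]+\Gamma_r\mathcal D_{\sigma_N^+}[\rho],\tag{2}$$

with finite rates $\Gamma_l,\Gamma_r>0$. We combine the boundary data into

$$\zeta_l=h_l-\tfrac i4\Gamma_l,\qquad \zeta_r=h_r+\tfrac i4\Gamma_r,\qquad \alpha=\Delta-\zeta_l,\qquad\beta=\Delta-\zeta_r .\tag{3}$$

*Circuit.* For odd $N\ge3$ and a time step $\tau>0$, define

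$$U_{n,n+1}=\frac{2-i\tau(H_{n,n+1}-\Delta)}{2+i\tau(H_{n,n+1}-\Delta)},\qquad \gamma_l=\frac{1-i\tau\zeta_l}{1+i\tau\zeta_l},\qquad\gamma_r=\frac{1+i\tau\zeta_r}{1-i\tau\zeta_r}.\tag{4}$$

The left channel acts on site 1, with Kraus operators $E_0=\operatorname{diag}(\gamma_l,1)$ and $E_1=\sqrt{1-|\gamma_l|^2}\,\sigma^-$. The right channel acts on site $N$, with $F_0=\operatorname{diag}(1,\gamma_r)$ and $F_1=\sqrt{1-|\gamma_r|^2}\,\sigma^+$.

One period applies the gates on odd bonds with the right channel, then the gates on even bonds with the left channel. We assume $\gamma_l\gamma_r\neq0$ and $J\equiv1+\tau^2(\Delta^2-1)\ne0$. From now on $\tau=0$ stands for the chain.

The reset-driven circuit [1,8] has two extra end spins, which are reset to $\downarrow$ and $\uparrow$. Tracing them out gives $\gamma_l=\gamma_r=\langle\uparrow\downarrow|U|\uparrow\downarrow\rangle$, that is,

$$\zeta_r=-\zeta_l=\frac{\Delta-i\tau(\Delta^2-1)}{1-i\tau\Delta}.\tag{5}$$

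*Matrix product NESS.* Put $\Delta=\operatorname{ch}\eta$. Let $R(v)$ be the symmetric six-vertex matrix with diagonal $(\operatorname{sh}(v+\eta),\operatorname{sh}v,\operatorname{sh}v,\operatorname{sh}(v+\eta))$ and exchange entries $\operatorname{sh}\eta$. On an auxiliary space with basis $|k\rangle$, $k\geq0$, define

$$L(v)=\begin{pmatrix}\operatorname{sh}(v+a-k\eta)&S^-\\S^+&\operatorname{sh}(v+b+k\eta)\end{pmatrix},\qquad\begin{aligned}&S^-|k\rangle=\operatorname{sh}(a-b-k\eta)|k+1\rangle,\\&S^+|k\rangle=\operatorname{sh}(k\eta)|k-1\rangle .\end{aligned}\tag{6}$$

This is the standard $U_q(sl_2)$ Lax operator, so

$$R_{12}(v-v')L_1(v)L_2(v')=L_2(v')L_1(v)R_{12}(v-v').\tag{7}$$

The operator

$$\Omega(a,b)=\langle0|L_1(\theta_1)\cdots L_N(\theta_N)|0\rangle\tag{8}$$

conserves $M$. It moves down spins only to the left, so it is triangular. Choose

$$\zeta_l=\operatorname{sh}\eta\coth a,\quad\zeta_r=\operatorname{sh}\eta\coth b,\quad\theta_n=(-1)^{n+1}\delta,\quad\tanh\delta=-i\tau\operatorname{sh}\eta .$$

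Then $\hat\Omega=\Omega\,(\operatorname{sh}a)^{M-N}(\operatorname{sh}b)^{-M}(\operatorname{ch}\delta)^{-N}$ is a polynomial in $\Delta,\alpha,\beta$ and $\lambda_n\equiv(-1)^ni\tau$. It is therefore defined for all parameters. The unique NESS is

$$\rho\propto(\Gamma_l/\Gamma_r)^M\,\hat\Omega\hat\Omega^\dagger>0 .\tag{9}$$

This is the construction of [3–5,7]. The Appendix verifies it in our conventions.

## III. Dissipative dressing at finite driving

The condition for dressing is the same for the chain and the circuit:

$$\frac{|\zeta_l|^2+1-\Delta^2}{\Gamma_l}+\frac{|\zeta_r|^2+1-\Delta^2}{\Gamma_r}=0 .\tag{10}$$

Equivalently, $\Gamma_rh_l^2+\Gamma_lh_r^2=(\Gamma_l+\Gamma_r)(\Delta^2-1-\Gamma_l\Gamma_r/16)$. Thus all rates with $\Gamma_l\Gamma_r\le16(\Delta^2-1)$ admit suitable fields, and (10) requires $|\Delta|>1$.

Complex conjugation combined with $\prod_{n\text{ even}}\sigma_n^z$ reverses the signs of $\Delta,h_l,h_r$. So we may take $\Delta>1$ and $\eta>0$. There are unique real $\xi_{l,r}$ and $\vartheta_{l,r}\in(0,\pi/2)$ with

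$$\zeta_l=\operatorname{sh}\eta\,\coth(\xi_l+i\vartheta_l),\qquad\zeta_r=\operatorname{sh}\eta\,\tanh(\xi_r+i\vartheta_r).$$

The left side of (10) equals $\frac12\operatorname{sh}\eta\,(\cot2\vartheta_l-\cot2\vartheta_r)$, so (10) says $\vartheta_l=\vartheta_r\equiv\vartheta$.

The operator $\Omega$ depends only on $a+\theta_n$ and $b+\theta_n$. We use this to shift the parameters to

$$a=\xi_l,\qquad b=\xi_r+\tfrac{i\pi}2,\qquad\theta_n=i\vartheta+(-1)^{n+1}\delta .\tag{11}$$

All $\theta_n$ are now imaginary. Also $\Gamma_l/\Gamma_r=|\operatorname{sh}(b+i\vartheta)/\operatorname{sh}(a+i\vartheta)|^2$, so (9) becomes $\rho\propto\Omega\Omega^\dagger$.

*The coherent system.* With $v=u-\eta/2$, let

$$T(u)=R_{0N}(v-\theta_N)\cdots R_{01}(v-\theta_1),\qquad\hat T(u)=R_{01}(v+\theta_1)\cdots R_{0N}(v+\theta_N),$$

and $\mathcal K(v;a)=\operatorname{diag}(\operatorname{sh}(a+v),\operatorname{sh}(a-v))$. Sklyanin's double-row monodromy and commuting transfer matrices [12] are

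$$\mathcal T(u;a)=T\mathcal K(v;a)\hat T=\begin{pmatrix}\mathbb A&\mathbb B\\\mathbb C&\mathbb D\end{pmatrix},\qquad t(u;a,b)=\operatorname{sh}(b+v+\eta)\mathbb A+\operatorname{sh}(b-v-\eta)\mathbb D.\tag{12}$$

Define

$$g(u)=\operatorname{sh}(u+a)\operatorname{sh}(u+b),\quad\phi(u)=\prod_{n}\operatorname{sh}(u-\theta_n)\operatorname{sh}(u+\theta_n),\quad c_M=\operatorname{sh}(a+b+(N-2M)\eta).$$

We use the Bethe equations in Wronskian form [13]:

$$g(u)P(u+\tfrac\eta2)Q(u-\tfrac\eta2)-g(-u)P(u-\tfrac\eta2)Q(u+\tfrac\eta2)=c_M\operatorname{sh}2u\;\phi(u).\tag{13}$$

The unknowns are $Q(u)=\prod_{j=1}^M(\operatorname{sh}^2u-\operatorname{sh}^2u_j)$ and a monic polynomial $P$ of degree $N-M$ in $\operatorname{sh}^2u$.

**Theorem 1.** *Let $\Delta>1$ and assume (10). For the chain and for the circuit the following hold.*

*(A) The NESS commutes with $t(u;a,b)$, and they have a common orthonormal eigenbasis.*

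*(B) For each $M$, Eq. (13) has $\binom NM$ solutions counted with multiplicity. They label the basis vectors with $M$ down spins. The eigenvalue of $t$ is*

$$\Lambda(u)=\frac{\operatorname{sh}(2u+\eta)}{\operatorname{sh}2u}\,g(u-\tfrac\eta2)\,\phi(u+\tfrac\eta2)\frac{Q(u-\eta)}{Q(u)}+(u\to-u).\tag{14}$$

*The eigenvalue of the NESS is (1), with $Z$ independent of $M$ and*

$$\boxed{\ \tilde\epsilon(u)=\log\left|\frac{\operatorname{sh}(u+\xi_l-\frac\eta2)\operatorname{sh}(u-\xi_l+\frac\eta2)}{\operatorname{ch}(u+\xi_r-\frac\eta2)\operatorname{ch}(u-\xi_r+\frac\eta2)}\right|\ }\tag{15}$$

*Every $\tilde\epsilon(u_j)$ is finite.*

*Chain without fields.* Here $\xi_l=\xi_r=0$, $\Gamma_l=4\operatorname{sh}\eta\cot\vartheta$ and $\Gamma_r=4\operatorname{sh}\eta\tan\vartheta$. The dispersion is

$$\tilde\epsilon(u)=\log\left|\tanh(u+\tfrac\eta2)\tanh(u-\tfrac\eta2)\right|.$$

The current $\Gamma_l\langle\sigma_1^+\sigma_1^-\rangle$ is positive because $\rho>0$.

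As an example take $N=2$, $M=1$ and $\vartheta=\pi/4$. Equation (13) gives $\operatorname{ch}2u_1=\pm\operatorname{sh}\eta$, hence $Z\nu=e^{\pm2\eta}$. These are the squared singular values of the block $\hat\Omega=\left(\begin{smallmatrix}1&2i\operatorname{sh}\eta\\0&1\end{smallmatrix}\right)$.

*Reset-driven circuit.* For (5) one finds

$$|\zeta_r|^2+1-\Delta^2=\frac{1-\tau^2(\Delta^2-1)}{1+\tau^2\Delta^2}.$$

So (10) holds exactly when $\tau^2(\Delta^2-1)=1$, which selects the gates with conditional phase $\pi$. Then $\xi_r=-\xi_l=\eta$, the $\theta_n$ alternate between $0$ and $i\pi/2$, and

$$\tilde\epsilon(u)=\log\left|\frac{\operatorname{sh}(u+\frac{3\eta}2)\operatorname{sh}(u-\frac{3\eta}2)}{\operatorname{ch}(u+\frac\eta2)\operatorname{ch}(u-\frac\eta2)}\right|.$$

*Remark.* In the variable $z=e^{ip}=\operatorname{sh}(u-i\vartheta-\frac\eta2)/\operatorname{sh}(u-i\vartheta+\frac\eta2)$, Eq. (15) reads

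$$e^{-\tilde\epsilon}=\frac{\Gamma_l}{\Gamma_r}|Y(z)|,\qquad Y(z)=\frac{(1-\beta z)(z-\bar\beta)}{(1-\alpha z)(z-\bar\alpha)} .\tag{16}$$

The Zeno limit is $\tau\to0$ in (5), where $\Gamma_l=\Gamma_r$, $\alpha\to2\Delta$ and $\beta\to0$. There (16) becomes the dispersion $\log|1-\Delta\epsilon|$ of [1,2], with $\epsilon=4(\cos p-\Delta)$.

*Necessity of the condition.* Now let $\Delta$ be any real number, and set

$$d_n(z)=z+\lambda_n(\Delta z-1),\qquad e_n(z)=1+\lambda_n(z-\Delta),\qquad\chi_z(n)=\prod_{k<n}d_k(z)\prod_{k>n}e_k(z).$$

For the chain, $\chi_z(n)=z^{n-1}$. For the circuit, $\chi_z$ is the usual inhomogeneous Bethe wave. Call $z$ *regular* if $z\notin\{0,1/\alpha,1/\beta,\bar\alpha,\bar\beta\}$ and all $d_n(z)e_n(z)\neq0$. For the chain, this means that $z\neq0$ and the dressed energy (16) is finite.

Let $\mathcal Z$ be a set of $K$ regular numbers. A superposition of two-magnon XXZ scattering states has the form

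$$\psi(n,m)=\sum_{z,w\in\mathcal Z}c_{zw}\,s(z,w)\chi_z(n)\chi_w(m),\qquad s(z,w)=1+zw-2\Delta z,\tag{17}$$

where $n<m$ and $c_{zw}=-c_{wz}$. Open-chain Bethe states, with any reflection law, have $K=4$.

**Theorem 2.** *Let $\Delta\neq0$ and $N\ge2K+4$. If (10) fails, no nonzero vector (17) is an eigenvector of the NESS.*

## IV. Derivation of the dressed dispersion

The factor $\Omega$ exchanges the two boundary fields of an open chain. Under (11), $\Omega^\dagger$ exchanges them back. Following a Bethe vector through both steps gives the eigenvalue. Related matrix product intertwiners for Markov processes appear in [14].

### A. Exchange of the boundary fields

**Lemma.** *For arbitrary complex parameters, $\Omega=\Omega(a,b)$ satisfies*

$$t(u;a,b)\,\Omega=\Omega\,t(u;b,a),\qquad\mathbb C(u;a)\,\Omega=\Omega\,\mathbb C(u;b).\tag{18}$$

*Proof.* Let $\mathbb L=L_1(\theta_1)\cdots L_N(\theta_N)$. Equation (7) and $R(v)R(-v)\propto1$ give

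$$TL_0(v)\mathbb L=\mathbb LL_0(v)T,\qquad L_0(-v)\mathbb L\hat T=\hat T\mathbb LL_0(-v).$$

Since $\langle0|S^-=0$, comparison of entries gives

$$\operatorname{sh}(a-v)\langle0|L_0(v)\mathcal K(v;b)=\operatorname{sh}(b+v)\mathcal K(v;a)\langle0|L_0(-v).$$

Write $\mathcal T=\mathcal T(u;a)$ and $\mathcal T'=\mathcal T(u;b)$. The three relations combine to

$$\operatorname{sh}(a-v)\langle0|\mathbb LL_0(v)\,\mathcal T'=\operatorname{sh}(b+v)\,\mathcal T\,\langle0|\mathbb LL_0(-v).\tag{19}$$

Apply (19) to $|0\rangle$ and put $\Xi=\operatorname{sh}(a-b)\langle0|\mathbb L|1\rangle$. The $(2,1)$ entry is $\Omega\mathbb C'=\mathbb C\Omega$. The diagonal entries are

$$\Xi\mathbb C'=\operatorname{sh}(b+v)\mathbb A\Omega-\operatorname{sh}(a+v)\Omega\mathbb A',\qquad\mathbb C\Xi=\operatorname{sh}(a-v)\Omega\mathbb D'-\operatorname{sh}(b-v)\mathbb D\Omega .$$

Next apply (19) to $|1\rangle$. With $\kappa=\operatorname{sh}\eta\operatorname{sh}(a-b)$, its $(2,1)$ entry gives

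$$\operatorname{sh}(a-v)\big[\kappa\,\Omega\mathbb A'+\operatorname{sh}(b+v+\eta)\Xi\mathbb C'\big]=\operatorname{sh}(b+v)\big[\kappa\,\mathbb D\Omega+\operatorname{sh}(a-v-\eta)\mathbb C\Xi\big].$$

Eliminate $\Xi$ and use $\operatorname{sh}(x+\eta)\operatorname{sh}y-\operatorname{sh}(y+\eta)\operatorname{sh}x=\operatorname{sh}\eta\operatorname{sh}(y-x)$. After division by $\operatorname{sh}(a-v)\operatorname{sh}(b+v)$, the result is the first relation in (18). ∎

For the rest of this section, $\eta$, $a$ and $b-i\pi/2$ are real, and the $\theta_n$ are arbitrary imaginary numbers.

Transposition in all spaces maps $\mathcal T$ to itself with $\theta_n\to-\theta_n$. The operator $\Omega^\dagger$ is the transpose of $\Omega(a,\bar b)$ with $\theta_n\to-\theta_n$. Finally, $\mathcal K(v;\bar b)=-\mathcal K(v;b)$. Transposing (18) therefore yields

$$\Omega^\dagger t(u;a,b)=t(u;b,a)\Omega^\dagger,\qquad\Omega^\dagger\mathbb B(u;a)=-\mathbb B(u;b)\Omega^\dagger .\tag{20}$$

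Hence $[\Omega\Omega^\dagger,t(u;a,b)]=0$. The same facts give $t(u)^\dagger=-t(\bar u)$, so the commuting family is normal. This proves (A).

We need one more relation. The operator $\Omega$ depends on $S^\pm$ only through the products $\langle k|S^+S^-|k\rangle$. Its transpose is therefore the mirror image of $\Omega$ with the $\theta_n$ in reverse order. Transposing and mirroring the second relation in (18) gives, for arbitrary parameters,

$$\Omega\,\tilde{\mathbb B}(u;a)=\tilde{\mathbb B}(u;b)\,\Omega,\qquad\tilde{\mathbb B}(u;\xi)=[\hat T\mathcal K(v;\xi)T]_{12}.\tag{21}$$

### B. Eigenvalue on a Bethe vector

Let $|\Uparrow\rangle$ be the all-up state, and define

$$\Psi_l(\xi)=\prod_j\mathbb B(u_j;\xi)|\Uparrow\rangle,\qquad\Psi_r(\xi)=\prod_j\tilde{\mathbb B}(u_j;\xi)|\Uparrow\rangle .$$

The relation between these vectors is known [15] and was also used in [2]. We derive it in our conventions.

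Let $A,B,C,D$ be the entries of $T$. The eigenvalues of $A$ and $D$ on $|\Uparrow\rangle$ are

$$A_0(u)=\prod_n\operatorname{sh}(u-\theta_n+\tfrac\eta2),\qquad D_0(u)=\prod_n\operatorname{sh}(u-\theta_n-\tfrac\eta2).$$

Crossing symmetry gives $\hat T(u)=(-1)^N\sigma_0^yT(-u)^{t_0}\sigma_0^y$. With the standard $AB$ and $DB$ exchange relations, and $c(u)=(-1)^N\operatorname{sh}(2u-\eta)/\operatorname{sh}2u$, this leads to

$$\begin{aligned}\mathbb B(u;\xi)&=c(u)\sum_{\sigma=\pm}\sigma\operatorname{sh}(\xi-\tfrac\eta2-\sigma u)B(\sigma u)A(-\sigma u),\\\tilde{\mathbb B}(u;\xi)&=c(u)\sum_{\sigma=\pm}\sigma\operatorname{sh}(\xi-\tfrac\eta2+\sigma u)B(\sigma u)D(-\sigma u).\end{aligned}$$

Write $\mu_j=\sigma_ju_j$. Induction on $M$ gives

$$\Psi_l(\xi)=\sum_{\{\sigma\}}\prod_j\Big[c(u_j)\sigma_j\operatorname{sh}(\xi-\tfrac\eta2-\mu_j)A_0(-\mu_j)\Big]\prod_{j<k}\frac{\operatorname{sh}(\mu_j+\mu_k+\eta)}{\operatorname{sh}(\mu_j+\mu_k)}\prod_jB(\mu_j)|\Uparrow\rangle .\tag{22}$$

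In the induction step, the coefficient of each unwanted term containing $B(u_1)B(-u_1)$ is proportional to

$$\sum_{\sigma_1,\sigma_k}\sigma_1\sigma_k\frac{\operatorname{sh}(\xi-\frac\eta2-\mu_1)\operatorname{sh}(\xi-\frac\eta2-\mu_k)}{\operatorname{sh}(\mu_1+\mu_k)}=0 .$$

The same argument expands $\Psi_r(\xi)$. The square bracket then contains $\operatorname{sh}(\xi-\frac\eta2+\mu_j)D_0(-\mu_j)$, and the pair numerators are $\operatorname{sh}(\mu_j+\mu_k-\eta)$.

The ratio of corresponding coefficients in $\Psi_l(\xi)$ and $\Psi_r(\xi')$ is

$$G(\xi,\xi')=\prod_j\frac{\operatorname{sh}(\xi-\frac\eta2-\mu_j)A_0(-\mu_j)}{\operatorname{sh}(\xi'-\frac\eta2+\mu_j)D_0(-\mu_j)}\prod_{j<k}\frac{\operatorname{sh}(\mu_j+\mu_k+\eta)}{\operatorname{sh}(\mu_j+\mu_k-\eta)} .$$

Suppose all these factors are finite and nonzero. For $(\xi,\xi')=(a,b)$ or $(b,a)$, the ratio is independent of the signs $\sigma_j$ exactly when

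$$\frac{g(u_j-\frac\eta2)\,\phi(u_j+\frac\eta2)}{g(-u_j-\frac\eta2)\,\phi(u_j-\frac\eta2)}=\prod_{k\ne j}\prod_{\sigma=\pm}\frac{\operatorname{sh}(u_j+\sigma u_k+\eta)}{\operatorname{sh}(u_j+\sigma u_k-\eta)} .\tag{23}$$

These are Sklyanin's Bethe equations. For their solutions, $\Psi_l(a)$ is an eigenvector of $t(u;a,b)$ with eigenvalue (14) [12]. Moreover,

$$\Psi_l(a)=G(a,b)\Psi_r(b),\qquad\Psi_l(b)=G(b,a)\Psi_r(a).$$

On $|\Uparrow\rangle$, the operators $\Omega$ and $\Omega^\dagger$ act as $\omega=\prod_n\operatorname{sh}(a+\theta_n)$ and $\bar\omega$, with $|\omega|^2=\phi(a)$. Equations (20) and (21) give

$$\Omega^\dagger\Psi_l(a)=(-1)^M\bar\omega\,\Psi_l(b),\qquad\Omega\Psi_r(a)=\omega\,\Psi_r(b).$$

Therefore $\Omega\Omega^\dagger\Psi_l(a)=\mathcal N\,\Psi_l(a)$, where

$$\mathcal N=(-1)^M\phi(a)\frac{G(b,a)}{G(a,b)}=(-1)^M\phi(a)\frac{Q(b-\frac\eta2)}{Q(a-\frac\eta2)} .\tag{24}$$

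### C. The whole spectrum

The physical values (11) are not generic, so we must show that (24) gives every eigenvalue there. We count solutions of the Wronskian equation, in the spirit of [16], and then continue analytically.

*Counting.* Write $Q=\sum_iq_i(\operatorname{sh}^2u)^{M-i}$ and $P=\sum_jp_j(\operatorname{sh}^2u)^{N-M-j}$, with $q_0=p_0=1$. Give $q_i$ weight $i$ and $p_j$ weight $j$. After division by $\operatorname{sh}2u$, Eq. (13) is a system of $N$ polynomial equations. The $k$th equation has the highest-weight part

$$\sum_{i+j=k}\operatorname{sh}\big(a+b+(N-2M+i-j)\eta\big)\,q_ip_j .$$

No coefficient vanishes, because $\operatorname{Im}(a+b)=\pi/2$. These parts have only the trivial common zero. Indeed, if $i$ and $j$ are the largest indices with $q_i\ne0$ and $p_j\neq0$, and $i+j>0$, then the part of weight $i+j$ is a single nonzero term.

The weighted Bézout theorem now gives $\binom NM$ solutions with multiplicity. They stay locally bounded as the parameters vary in a complex neighbourhood of their allowed values. Hence symmetric polynomials in the solutions are real-analytic on the whole space $\mathbb R^{N+3}$ of parameters $(\eta,\xi_l,\xi_r,\operatorname{Im}\theta_n)$.

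*Small anisotropy.* Take distinct $\operatorname{Im}\theta_n\in(0,\pi/2)$. At $\eta=0$, Eq. (13) is $PQ=\phi$. It has one simple solution for each set of $M$ sites $\{n_j\}$. For small $\eta>0$ these solutions persist, with $u_j=\theta_{n_j}+O(\eta)$.

Evaluating (13) at $u_j\pm\eta/2$ gives

$$c_M\,\phi(u_j\pm\tfrac\eta2)=-\operatorname{sh}\eta\;g(\mp u_j-\tfrac\eta2)P(u_j)\prod_{k\neq j}\prod_{\sigma=\pm}\operatorname{sh}(u_j+\sigma u_k\pm\eta)\neq0 .$$

So (23) holds, and all factors in Sec. IV B are finite and nonzero. Furthermore,

$$B(u_j)=\eta\prod_{n\neq n_j}\operatorname{sh}(\theta_{n_j}-\theta_n)\,\sigma_{n_j}^-+O(\eta^2),\qquad B(-u_j)=O(\eta),\qquad A_0(u_j)=O(\eta).$$

By (22), $\eta^{-M}\Psi_l(a)$ tends to a nonzero multiple of $\prod_j\sigma_{n_j}^-|\Uparrow\rangle$. The Bethe vectors thus form a basis on a nonempty open set of parameters.

*Continuation.* Set $u=a$ in (13) and cancel $\operatorname{sh}2a$. For $a=0$, take the first derivative instead. Either way,

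$$\operatorname{sh}(a+b)P(a+\tfrac\eta2)Q(a-\tfrac\eta2)=c_M\,\phi(a).\tag{25}$$

Thus $\mathcal N=(-1)^M\operatorname{sh}(a+b)P(a+\frac\eta2)Q(b-\frac\eta2)/c_M$ is bilinear in $P$ and $Q$. So is $\Lambda(u)$, as one sees by inserting (13) into (14).

For arbitrary numbers $x,y_k,v_k$, we have in the sector $M$

$$\det\Big[x-\Omega\Omega^\dagger-\sum_ky_kt(v_k)\Big]=\prod_{\text{solutions of (13)}}\Big[x-\mathcal N-\sum_ky_k\Lambda(v_k)\Big].$$

This has been shown on the open set just found. Both sides are real-analytic, so it holds everywhere, and it identifies the joint spectrum with multiplicities.

At the physical values, $\Omega$ is invertible, so $\phi(a)\ne0$ and $\mathcal N>0$. Equation (25) then gives $Q(a-\frac\eta2)\ne0$, and (24) is valid for every solution. Its absolute value is (1) with the dispersion (15) and $Z=\operatorname{tr}(\Omega\Omega^\dagger)/\phi(a)$. Theorem 1 is proved. ∎

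By (21), $\Omega(a,b)\Omega(b,a)$ commutes with $\tilde{\mathbb B}(u;b)$. The vectors $\Psi_r(b)$ form a basis on the open set above, so this product is a scalar there, and by analyticity everywhere. Consequently

$$\hat\Omega^{-1}\propto\hat\Omega\big|_{\alpha\leftrightarrow\beta}\tag{26}$$

for all $\Delta$ and all admissible boundary parameters.

## V. Absence of Bethe states when the condition fails

*Independence of the waves.* For an interval $I$, define $\chi_z^I(n)$, $n\in I$, as $\chi_z(n)$ with both products restricted to $I$. For regular $z$ it is a nonzero multiple of the restriction of $\chi_z$.

The resultant of $d_k$ and $e_l$ is either $J$ or $(1+\lambda_k\Delta)^2-\lambda_k^2$, and both are nonzero. Evaluating successively at the zeros of the $d_k$ shows that the $\chi^I_z(n)$ form a basis of the polynomials in $z$ of degree below $|I|$. Hence any $|I|$ distinct values of $z$ give linearly independent vectors $\chi_z^I$.

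*One magnon.* Put $x=1/\alpha$ and $f(z)=(1-\beta z)/(1-\alpha z)$. Divide $\hat\Omega$ by its eigenvalue on $|\Uparrow\rangle$. By (6), its nonzero one-magnon elements are

$$\hat\Omega_{nn}=\frac{\beta\,d_n(1/\beta)}{\alpha\,d_n(x)},\qquad\hat\Omega_{nn'}=\frac{(\alpha-\beta)J}{\alpha^2}\,\frac{\prod_{n<k<n'}e_k(x)}{\prod_{n\le k\le n'}d_k(x)}\quad(n<n').$$

The denominators do not vanish, since $\alpha d_k(x)=1+\lambda_k\zeta_l$ and $\gamma_l\ne0$.

Use $e_j(z)d_j(x)-d_j(z)e_j(x)=J(x-z)$. Induction on $j$ gives

$$\sum_{n'=n}^j\hat\Omega_{nn'}\chi_z(n')=f(z)\chi_z(n)-\frac{(\alpha-\beta)\chi_z(j)d_j(z)}{\alpha(1-\alpha z)}\,\frac{\prod_{n<k\le j}e_k(x)}{\prod_{n\le k\le j}d_k(x)} .\tag{27}$$

*Two magnons.* Restrict to $n\in I=[1,K+2]$ and $m\in I'=[N-K-1,N]$. These intervals are disjoint. Consider the matrix element of $\hat\Omega$ from $(n',m')$ to $(n,m)$.

If $n'<m$, the auxiliary index returns to $0$ between the magnons, and the element is $\hat\Omega_{nn'}\hat\Omega_{mm'}$. If $n'\ge m$, the auxiliary index is $1$ on all bonds between $n$ and $m$. The element then depends on $n$ only through a factor $\chi_x^I(n)$.

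Put $\mathcal A_{zw}=c_{zw}s(z,w)$. Apply (27) with $j=m-1$ and $j=N$, and exchange $\alpha$ and $\beta$ as in (26). This gives

$$\hat\Omega^{-1}\psi\propto\sum_{z,w}\mathcal A_{zw}\frac{\chi_z(n)}{f(z)}\Big[\frac{\chi_w(m)}{f(w)}+r(w)\chi^{I'}_{1/\beta}(m)\Big]+\chi^I_{1/\beta}(n)\,S(m).\tag{28}$$

Here $S$ is some function, and $r(w)\neq0$ for regular $w$.

The adjoint $\hat\Omega^\dagger$ is the mirror image of $\hat\Omega$ with conjugated parameters. Mirroring together with $\lambda_n\to-\lambda_n$ sends $\chi_z$ to $z^{N-1}\chi_{1/z}$. With $\tilde f(z)=(z-\bar\beta)/(z-\bar\alpha)$ we therefore obtain

$$\hat\Omega^\dagger\psi\propto\sum_{z,w}\mathcal A_{zw}\Big[\tilde f(z)\chi_z(n)+\ell(z)\chi^I_{\bar\alpha}(n)\Big]\tilde f(w)\chi_w(m)+\tilde S(n)\,\chi_{\bar\alpha}^{I'}(m),\tag{29}$$

where $\ell(z)\ne0$ for regular $z$.

Suppose $\psi\neq0$ is an eigenvector of the NESS. Then (28) and (29) are proportional. The $K+2$ numbers $\mathcal Z\cup\{1/\beta,\bar\alpha\}$ are distinct, because $\operatorname{Im}(1/\beta)>0>\operatorname{Im}\bar\alpha$. We may therefore compare coefficients. Since $Y=f\tilde f$, there is a constant $\nu'$ such that

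$$\mathcal A_{zw}\big[Y(z)Y(w)-\nu'\big]=0,\qquad\sum_w\mathcal A_{zw}r(w)=0,\qquad\sum_z\mathcal A_{zw}\ell(z)=0.\tag{30}$$

*The obstruction.* The numerator and denominator of $Y$ have coefficient vectors $(\beta,1+|\beta|^2,\bar\beta)$ and $(\alpha,1+|\alpha|^2,\bar\alpha)$, up to common signs. These are independent because $\operatorname{Im}\alpha>0>\operatorname{Im}\beta$. So $Y$ takes each value at most twice.

Choose $\mathcal A_{zw}\ne0$. By (30), there are $w'\neq w$ and $z'\ne z$ with $Y(w')=Y(w)$ and $Y(z')=Y(z)$, and the block of $\mathcal A$ on $\{z,z'\}\times\{w,w'\}$ has no zero entry. Since $c_{zz}=0$, the two pairs are disjoint.

The rows $z,z'$ are supported on $\{w,w'\}$, and the rows $w,w'$ are supported on $\{z,z'\}$. By the second condition in (30), both $2\times2$ blocks are singular. Eliminating the four nonzero coefficients $c$ between their determinants gives

$$s(z,w)s(z',w')s(w,z')s(w',z)-s(w,z)s(w',z')s(z,w')s(z',w)=0 .$$

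Direct expansion shows that the left side equals

$$-2\Delta\,(z-z')(w-w')\det\begin{pmatrix}1&z+z'&zz'\\1&w+w'&ww'\\1&2\Delta&1\end{pmatrix}.$$

For $\Delta\ne0$ the determinant must vanish. Its first two rows are independent. They describe the quadratics with roots $z,z'$ and $w,w'$, and each of these is a linear combination of the numerator and denominator of $Y$. Hence

$$0=\det\begin{pmatrix}\alpha&1+|\alpha|^2&\bar\alpha\\\beta&1+|\beta|^2&\bar\beta\\1&2\Delta&1\end{pmatrix}=\frac i2\Big[\Gamma_r(|\zeta_l|^2+1-\Delta^2)+\Gamma_l(|\zeta_r|^2+1-\Delta^2)\Big].$$

This is (10), which proves Theorem 2. ∎

## VI. Discussion

Dissipative dressing does not require the Zeno limit. A magnon reflected at an end must keep its weight $Y(z)$, and this fixes the reflected wave number. Condition (10) says that this reflection is $u\to-u$ for a suitable origin of rapidity, which makes it compatible with XXZ scattering.

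For the reset-driven XXZ circuit with sink and source, the expectation of [1] holds when $\tau^2(\Delta^2-1)=1$. For the other interacting gates considered here, including all XXX gates with $\tau>0$, regular two-magnon Bethe states are not eigenvectors once $N\ge13$.

Theorem 2 concerns regular Bethe states only. It does not exclude other forms of solvability, and it leaves the level statistics of [10] unexplained. We have not treated non-diagonal driving or the XYZ conjecture of [1]. Whether those models have an analogue of (10) is a natural next question.

## Appendix: Stationarity and uniqueness

Put $\varkappa=\Gamma_l/\Gamma_r$. The operator $\hat\Omega$ is triangular, with diagonal entries that are products of the nonzero numbers $1+\lambda_n\zeta_{l,r}$. So (9) is positive definite.

*Chain.* Let $H(\zeta,\zeta')=\sum_nH_{n,n+1}+\zeta\sigma_1^z+\zeta'\sigma_N^z$. At $\theta_n=0$, the logarithmic derivative of (18) at $u=\eta/2$ gives [12]

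$$H(\zeta_l,\zeta_r)\hat\Omega=\hat\Omega H(\zeta_r,\zeta_l).$$

This is a polynomial identity, so it holds for all parameters. The factor of $\hat\Omega$ on site 1 is $1$ or $\sigma^-$, and on site $N$ it is $1$ or $\sigma^+$. Hence $\hat\Omega$ commutes with $\sigma_1^-$ and $\sigma_N^+$.

Substituting (9), the right side of (2) becomes $\varkappa^M\hat\Omega X\hat\Omega^\dagger$, with

$$X=\tfrac{\Gamma_r}2(\sigma_1^z-1)-\tfrac{\Gamma_l}2(\sigma_N^z+1)+\Gamma_r\sigma_1^-\sigma_1^++\Gamma_l\sigma_N^+\sigma_N^-=0 .$$

Uniqueness is proved in [4].

*Circuit.* The gate is $R(2\delta)/\operatorname{sh}(2\delta+\eta)$ followed by the swap. By (7), conjugation with it exchanges neighbouring parameters $(-i\tau,i\tau)$ in $\hat\Omega$. At the left end,

$$\hat\Omega=\operatorname{diag}(1+\lambda_1\zeta_l,\,1+\lambda_1\zeta_r)\otimes\Omega'+\sigma^-\otimes\Omega'',$$

where $\Omega'$ and $\Omega''$ do not depend on the sign of $\lambda_1$. The $\uparrow\uparrow$ and $\uparrow\downarrow$ blocks of (9) are proportional to $|1+\lambda_1\zeta_l|^2$ and $1+\lambda_1\zeta_l$. The partial trace over site 1 depends on that sign only through $|1+\lambda_1\zeta_l|^2+\varkappa|1+\lambda_1\zeta_r|^2$. This expression is even in $\lambda_1$, because $\operatorname{Im}\zeta_l+\varkappa\operatorname{Im}\zeta_r=0$.

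The left channel multiplies the two blocks by $|\gamma_l|^2$ and $\gamma_l$, and preserves the partial trace. It therefore changes $\lambda_1=i\tau$ into $-i\tau$. In the same way, the right channel changes $\lambda_N=-i\tau$ into $i\tau$. Each layer reverses all $\lambda_n$, so (9) is fixed by a period.

A positive definite fixed point of a channel is unique if the Kraus operators and their adjoints generate all matrices [17]. Here the Kraus operators are $E_iWF_j$, where $W$ is the product of all gates.

The generated algebra contains $\sum_i(E_iWF_0)^\dagger E_iWF_1\propto\sigma_N^+$, and hence every operator on site $N$. As $F_0$ is invertible, it contains $E_iW$, and so $E_1E_0^\dagger\propto\sigma_1^-$. As $E_0$ is invertible, it contains $W$.

Suppose it contains all operators on sites $1,\dots,n$. Remove the gates among these sites from $W$. Conjugating $\sigma_n^z$ with the remainder or its inverse gives $U_{n,n+1}^{\mp1}\sigma_n^zU_{n,n+1}^{\pm1}$. This operator has a $\sigma_n^+\sigma_{n+1}^-$ term proportional to $\tau J\ne0$. The algebra thus contains all operators on site $n+1$, and uniqueness follows by induction.
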